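\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\bH}{\textup{(\textbf{H})}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\trace}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the global $W^{1,p}$ estimates]
{A short proof of the global $W^{1,p}$ estimates for the linearized
Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Le and Nguyen that solutions of the
linearized Monge--Amp\`ere equation with right hand side in $L^q$,
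$n/2<q\le n$, satisfy global $W^{1,p}$ estimates for $p<\frac{nq}{n-q}$.
The proof covers all $1\le q\le n$ and Lipschitz boundary values. It uses no
Harnack inequality, Green's function or maximal function, and it quotes no
result from the regularity theory of the linearized equation.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This paper revisits the global gradient estimates of Le and Nguyen \cite{LN}
for the linearized Monge--Amp\`ere equation
\begin{equation}\label{LMA}
L_\phi u:=\Phi^{ij}u_{ij}=f\quad\text{in }\Omega,\qquad
\Phi=(\Phi^{ij}):=(\det D^2\phi)(D^2\phi)^{-1}.
\end{equation}
Here $\phi$ is a convex function on a convex domain $\Omega\subset\R^n$,
$n\ge2$, and repeated indices are summed. One has positive upper and lower
bounds for $\det D^2\phi$, but none for the eigenvalues of $\Phi$.

The regularity theory of \eqref{LMA} grew out of the Harnack inequality of
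Caffarelli and Guti\'errez \cite{CG}. For continuous $\det D^2\phi$ and
$f\in L^q$ with $q>n$, interior $C^{1,\alpha}$ estimates are due to
Guti\'errez and Nguyen \cite{GN}, and global ones to Le and Savin
\cite{LS1,LS2}. Le and Nguyen \cite{LN} reached the range $n/2<q\le n$ by
reworking both perturbation arguments for $L^q$ data. Their proof draws on
the interior and boundary Harnack inequalities, the integrability of the
Green's function, the stability of cofactor matrices, the boundary gradient
estimates of \cite{LS1}, and a maximal theorem for sections. The recent
interior potential estimates of Cui \cite{Cui} build on their results. Our
aim is to show that the theorem can be proved in a few pages without any of
these tools.

\subsection{The main result}
We denote the first order Taylor remainder of a function $v$ by
\[
R_v(x,y):=v(y)-v(x)-Dv(x)\cdot(y-x).
\]
The assumptions on $\Omega$ and $\phi$ are those of \cite[Theorem 1.1]{LN}.

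\medskip
\noindent\bH\ \emph{The domain $\Omega\subset B_{1/\rho}(0)$ is convex and has
an interior tangent ball of radius $\rho$ at every boundary point. The
function $\phi\in C^{0,1}(\oO)\cap C^2(\Omega)$ is convex,
$\det D^2\phi=g\in C(\oO)$ with $0<\lambda\le g\le\Lambda$, and}
\begin{equation}\label{sep}
\rho|x-y|^2\le R_\phi(x,y)\le\rho^{-1}|x-y|^2
\qquad\text{for all }x,y\in\p\Omega.
\end{equation}

\noindent
As usual, $D\phi(x)$ at $x\in\p\Omega$ is the slope of the supporting plane at
$x$ whose inner normal derivative is largest.

\begin{theorem}[Global $W^{1,p}$ estimates]\label{main}
Assume \bH. Let $1\le q\le n$ and $1\le p<\frac{nq}{n-q}$, where the last
fraction is $\infty$ if $q=n$. Let $f\in L^q(\Omega)$ and
$\varphi\in C^{0,1}(\p\Omega)$. If $u\in C(\oO)\cap W^{2,1}_{loc}(\Omega)$
satisfies $L_\phi u=f$ a.e.\ in $\Omega$ and $u=\varphi$ on $\p\Omega$, then
\[
\|u\|_{W^{1,p}(\Omega)}\le
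K\big(\|\varphi\|_{C^{0,1}(\p\Omega)}+\|f\|_{L^q(\Omega)}\big),
\]
where $K$ depends only on $n,\rho,\lambda,\Lambda,p,q$ and the modulus of
continuity of $g$.
\end{theorem}

Theorem 1.1 of \cite{LN} is the case $q>n/2$,
$\varphi\in C^{1,\gamma}(\p\Omega)$. The solutions considered there, classical
or in $W^{2,n}_{loc}$, belong to the class above.

The proof treats only the two extreme cases, $f\in L^1$ and $f\in L^s$ with
$s>n$, and then interpolates. The first case needs one test function. In the
second case the classical Aleksandrov--Bakelman--Pucci (ABP) estimate is
available. Moreover, since $p$ is finite, we can let $|Du|$ grow like a small
negative power of the distance to $\p\Omega$. So no gradient estimate at the
boundary is required, and a barrier suffices.

Unless stated otherwise, $c$ and $C$ are positive constants depending only on
$n,\rho,\lambda,\Lambda$, the modulus of continuity of $g$, and the exponents
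under discussion. The sections of $\phi$ are the open convex sets
\[
S_\phi(x,h):=\{y\in\Omega:\ R_\phi(x,y)<h\}.
\]

\subsection{Key estimates}
Theorem \ref{main} rests on three estimates. We assume \bH\ in each.

\begin{proposition}[$L^1$ right hand side]\label{L1}
Let $u\in C(\oO)\cap W^{2,1}_{loc}(\Omega)$ vanish on $\p\Omega$ and satisfy
$L_\phi u=f\in L^1(\Omega)$. Then
$\|Du\|_{L^p(\Omega)}\le C\|f\|_{L^1(\Omega)}$ for $1\le p<\frac n{n-1}$.
\end{proposition}

The method is that of Boccardo and Gallou\"et \cite{BG}. The closest earlier
result is Le's bound, with the same exponents, for the gradient of the Green's
function \cite[Theorem 2.1(iii)]{Le}. He too combines a truncated energy
identity with the integrability of $D^2\phi$. Where he uses the integrability
of the Green's function, we use the ordinary Sobolev inequality.

\begin{proposition}[Gradient estimate in the interior]\label{interior}
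Let $n<s<\infty$ and $1<m\le2$. There are constants $r_0\in(0,1)$ and $C$ such
that, if $u\in W^{2,s}_{loc}(\Omega)$, $L_\phi u=f$, $B_r(x_0)\Subset\Omega$
and $r\le r_0$, then
\[
|Du(x_0)|\le C\big(r^{-m}\osc_{B_r(x_0)}u+\|f\|_{L^s(B_r(x_0))}\big).
\]
\end{proposition}

This is a variant of the estimates in \cite{GN}. We prove it by adapting
Simon's blow-up proof of the Schauder estimates \cite{Si} to the affine
invariant quotient $|R_u|/R_\phi^{\sigma}$. A bound on this quotient itself
gives compactness, which is why no Harnack inequality is needed.

\begin{proposition}[H\"older estimate at the boundary]\label{boundary}
Let $0<\beta<1$, let $U\subset\Omega$ be open, and let $f\in L^n(U)$ and
$\varphi\in C^{0,1}(\oO)$. Suppose that $u\in C(\oO)\cap W^{2,n}_{loc}(U)$
satisfies $L_\phi u=f$ in $U$ and $u=\varphi$ on $\oO\setminus U$. Then, with
$C$ independent of $U$,
\[
|u(x)-\varphi(x_0)|\le
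C|x-x_0|^\beta\big(\|\varphi\|_{C^{0,1}(\oO)}+\|f\|_{L^n(U)}\big)
\qquad\text{for }x\in\oO,\ x_0\in\p\Omega.
\]
\end{proposition}

The barrier we use comes from \cite{LS1} and \cite[Lemma 4.4]{LN2}. In
\cite[Proposition 5.1]{LN} it gives a small H\"older exponent. When $g$ is
continuous, a different choice of its parameters gives every $\beta<1$.

Besides textbook facts from \cite{GT,G}, we quote two theorems. Both concern
the Monge--Amp\`ere equation alone.

\begin{theorem}[Savin {\cite[Theorem 1.2]{S}}]\label{savin}
Let $\phi$ be a Lipschitz convex solution of $\det D^2\phi=g$ in a bounded
convex domain $\Omega$, where $g\in C(\oO)$ and $0<\lambda\le g\le\Lambda$.
Suppose that $\p\Omega$ and $\phi|_{\p\Omega}$ are $C^{1,1}$ and that the
first inequality in \eqref{sep} holds. Then, for $1<s<\infty$, the norm
$\|\phi\|_{W^{2,s}(\Omega)}$ is bounded in terms of
$n,s,\rho,\lambda,\Lambda$, the modulus of continuity of $g$,
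$\|\phi\|_{C^{0,1}(\oO)}$, and the $C^{1,1}$ norms of $\p\Omega$ and
$\phi|_{\p\Omega}$.
\end{theorem}

\begin{theorem}[J\"orgens--Calabi--Pogorelov; see {\cite[Theorem 1.1]{CL}}]
\label{JCP}
If a convex function $\psi:\R^n\to\R$ solves $\det D^2\psi=\mathrm{const}>0$
in the Aleksandrov (equivalently, viscosity) sense, then $\psi$ is a quadratic
polynomial.
\end{theorem}

Theorem \ref{savin} is derived in \cite{S} by a short covering argument from
Caffarelli's interior $W^{2,s}$ estimates and Savin's localization theorem.
Both of these also underlie the proof in \cite{LN}.

Section \ref{sec:2} collects the properties of $\phi$ that we need and proves
Proposition \ref{L1}. Propositions \ref{interior} and \ref{boundary} are
proved in Sections \ref{sec:3} and \ref{sec:4}, and Theorem \ref{main} in
Section \ref{sec:5}.

\section{Geometry of sections and the $L^1$ estimate}\label{sec:2}

\subsection{Geometry of sections}
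The first lemma is standard. It uses only that $\phi\in C^2(\Omega)$ is convex
with $\lambda\le\det D^2\phi\le\Lambda$, and its constants depend only on
$n,\lambda,\Lambda$.

\begin{lemma}\label{sections}
Every bounded section satisfies $|S_\phi(x,h)|\le Ch^{n/2}$. If
$S_\phi(x,h)\Subset\Omega$ and $S_t:=S_\phi(x,t)-x$, then there is a matrix
$A$ with $\det A=1$ such that
\[
B_{c\sqrt h}(0)\subset AS_h\subset B_{C\sqrt h}(0),\qquad\text{and}\qquad
(1+c)S_{h/2}\subset S_h .
\]
\end{lemma}

\begin{proof}
Take $x=0$ and put $\psi=R_\phi(0,\cdot)$. By John's lemma, after a linear
change of variables of determinant one, $B_r(z)\subset S_h\subset B_{nr}(z)$
for some $r$ and $z$. As $0\le\psi\le h$ in $S_h$, convexity gives
$|D\psi|\le2h/r$ in $B_{r/2}(z)$. Hence
$\lambda|B_{r/2}|\le|D\psi(B_{r/2}(z))|\le|B_{2h/r}|$, that is,
$r\le C\sqrt h$. This bounds the volume and the diameter of $S_h$.

If $S_h\Subset\Omega$, then $\psi=h$ on $\p S_h$. For $y\in S_{h/2}$,
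Aleksandrov's maximum principle \cite[Theorem 1.4.2]{G} gives
\[
(h/2)^n\le C(\diam S_h)^{n-1}|S_h|\dist(y,\p S_h)
\le Ch^{n-\frac12}\dist(y,\p S_h).
\]
Thus $S_{h/2}+B_{c\sqrt h}(0)\subset S_h\subset B_{C\sqrt h}(0)$, which
implies the remaining inclusions.
\end{proof}

Under \bH, sections are nearly round, up to the boundary.

\begin{lemma}\label{round}
Assume \bH. Then $\|D^2\phi\|_{L^s(\Omega)}\le C$ for each $s<\infty$.
Moreover $\phi\in C^1(\oO)$ and, for each $\e\in(0,1)$,
\begin{equation}\label{two}
c|x-y|^{2+\e}\le R_\phi(x,y)\le C|x-y|^{2-\e}\qquad\text{for all }x,y\in\oO.
\end{equation}
\end{lemma}

\begin{proof}
We first check that \bH\ controls the norms in Theorem \ref{savin}. Convexity
and the interior balls bound the $C^{1,1}$ norm of $\p\Omega$. Subtract from
$\phi$ its tangent plane at one boundary point, so that $0\le\phi\le C$ by
\eqref{sep} and convexity. For $x\in\p\Omega$, \eqref{sep} now gives
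$|D\phi(x)\cdot(y-x)|\le C$ for all $y\in\p\Omega$, hence for all $y\in\oO$.
Since $\Omega$ contains a ball of radius $\rho$, we get $|D\phi|\le C$ on
$\p\Omega$, and then in $\Omega$ by convexity. In the local graph coordinates
of $\p\Omega$, it follows from \eqref{sep} that $\phi|_{\p\Omega}$ has an
affine approximation at each point with a uniformly quadratic error. So its
$C^{1,1}$ norm is at most $C$.

Theorem \ref{savin} now bounds $D^2\phi$ in every $L^s(\Omega)$. Morrey's
inequality gives $\phi\in C^1(\oO)$ and the upper bound in \eqref{two}.

For the lower bound we may assume $R_\phi(x,y)<1$. Let $R_\phi(x,y)<h\le1$ and
$\tau\in(0,1)$. By the upper bound, $S_\phi(x,h)$ contains $\Omega\cap B_r(x)$
with $r=ch^{1/(2-\tau)}$. It therefore contains a ball of radius $cr$,
obtained by contracting an interior ball of $\Omega$ towards $x$. Being convex
with diameter at least $|x-y|$, it has volume at least $cr^{n-1}|x-y|$. By
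Lemma \ref{sections},
\[
|x-y|\le Ch^{\frac n2-\frac{n-1}{2-\tau}}\le Ch^{\frac1{2+\e}}
\]
if $\tau$ is small in terms of $n$ and $\e$. Now let $h\downarrow R_\phi(x,y)$.
\end{proof}

\subsection{The $L^1$ estimate}
The cofactor matrix of a Hessian is divergence free. That is,
\begin{equation}\label{div}
\int_\Omega\Phi^{ij}\p_iV_j\,dx=0\qquad
\text{for all }V\in W^{1,1}(\Omega;\R^n)\text{ with compact support in }\Omega.
\end{equation}
This is classical for smooth $\phi$ and extends to $\phi\in C^2(\Omega)$ by
mollification.

\begin{proof}[Proof of Proposition \ref{L1}]
We may assume $\|f\|_{L^1(\Omega)}\le1$. Note that $Du\in L^2_{loc}(\Omega)$,
as one sees by applying the identity
$\int\zeta|Du|^2=\int(\frac12u^2\Delta\zeta-\zeta u\Delta u)$,
$\zeta\in C_c^\infty(\Omega)$, to mollifications of $u$. Fix
$\frac12<\kappa<1$ and $1<m<2$. For $\eta>0$ let
\[
\chi(t):=\int_0^t(1+|\tau|)^{-2\kappa}\,\mathbf 1_{\{|\tau|>\eta\}}\,d\tau.
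\]
Then $|\chi|\le1/(2\kappa-1)$, and $\chi(u)$ has compact support in $\Omega$.
With $V=\chi(u)Du$, \eqref{div} reads
\[
\int_{\{|u|>\eta\}}(1+|u|)^{-2\kappa}\,\Phi^{ij}u_iu_j\,dx
=-\int_\Omega f\chi(u)\,dx\le C.
\]
Let $\eta\to0$ and put $v:=(1+|u|)^{1-\kappa}$. The eigenvalues of $\Phi$ are
at least $\lambda/\Delta\phi$, so H\"older's inequality and Lemma \ref{round}
give
\[
\|Dv\|_{L^m(\Omega)}^2\le
\|\Delta\phi\|_{L^{m/(2-m)}(\Omega)}\int_\Omega\frac{|Dv|^2}{\Delta\phi}\,dx
\le C.
\]
Since $v-1$ is continuous on $\oO$ and vanishes on $\p\Omega$, it lies in
$W_0^{1,m}(\Omega)$. By the Sobolev inequality,
$\|v\|_{L^{nm/(n-m)}(\Omega)}\le C$. Finally
$(1-\kappa)|Du|=v^{\kappa/(1-\kappa)}|Dv|$, so
\[
\|Du\|_{L^p(\Omega)}\le C\qquad\text{for}\quad
\frac1p=\frac1m+\frac{\kappa}{1-\kappa}\Big(\frac1m-\frac1n\Big).
\]
This $p$ tends to $\frac n{n-1}$ as $\kappa\to\frac12$ and $m\to2$.
\end{proof}

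\section{Gradient estimates in the interior}\label{sec:3}

Fix $n<s<\infty$ and set
\[
\sigma:=1-\frac n{2s}\in\Big(\frac12,1\Big),\qquad
[u]_E:=\sup_{x,y\in E,\ x\ne y}\frac{|R_u(x,y)|}{R_\phi(x,y)^\sigma}.
\]
If $u\in W^{2,s}_{loc}(\Omega)$ and $E\Subset\Omega$, then $[u]_E<\infty$.
Indeed, $u\in C^{1,2\sigma-1}_{loc}(\Omega)$ by Morrey's inequality, and
$D^2\phi$ is continuous and positive definite.

\begin{lemma}\label{blow}
There is $N=N(n,s,\lambda,\Lambda)\ge2$ with the following property. Let
$\phi\in C^2(\Omega)$ be convex on any convex domain $\Omega$, with
$\lambda\le g:=\det D^2\phi\le\Lambda$. Let $u\in W^{2,s}_{loc}(\Omega)$ and
$f=L_\phi u$. Let $x\neq y$ be points of $\Omega$, and put $h=R_\phi(x,y)$ and
$S=S_\phi(x,Nh)$. If $S\Subset\Omega$ and $\osc_Sg\le1/N$, then
\[
h^{-\sigma}|R_u(x,y)|\le\tfrac1{16}[u]_S+N\|f\|_{L^s(S)}.
\]
\end{lemma}

\begin{proof}
Suppose that for each $N=k\ge2$ there is a counterexample, whose data we mark
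with the index $k$. Then $a_k:=R_{u_k}(x_k,y_k)\ne0$. Take the matrix $A_k$
given by Lemma \ref{sections} for $S_{\phi_k}(x_k,h_k)$, and set
\[
T_kz:=x_k+h_k^{1/2}A_k^{-1}z,\qquad
\psi_k(z):=\frac{R_{\phi_k}(x_k,T_kz)}{h_k},\qquad
v_k(z):=\frac{R_{u_k}(x_k,T_kz)}{a_k}.
\]
Both $\psi_k$ and $v_k$ vanish at $0$ together with their gradients. Also
\[
\det D^2\psi_k=g_k\circ T_k,\qquad
\Psi_k^{ij}(v_k)_{ij}=F_k:=\frac{h_k}{a_k}\,f_k\circ T_k,
\]
where $\Psi_k$ is the cofactor matrix of $D^2\psi_k$. Let $E_k:=\{\psi_k<k\}$.
Since the asserted inequality fails, each term on its right is less than
$h_k^{-\sigma}|a_k|$. After rescaling, this gives
\begin{equation}\label{fail}
|R_{v_k}|\le16R_{\psi_k}^\sigma\quad\text{on }E_k\times E_k,
\qquad \|F_k\|_{L^s(E_k)}\le1/k.
\end{equation}
The points $z_k:=T_k^{-1}y_k$ satisfy $\psi_k(z_k)=v_k(z_k)=1$, and hence
$|z_k|\le C$.

\smallskip
\emph{Step 1: compactness.}
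By Lemma \ref{sections}, $\{\psi_k<2^j\}\supset B_{c(1+c)^j}(0)$ whenever
$1\le 2^j\le k$. So every bounded set lies in $E_k$ for large $k$, and the
nonnegative convex functions $\psi_k$ are locally uniformly bounded, together
with their gradients. By \eqref{fail}, $|v_k|\le16\psi_k^\sigma$ and, for unit
vectors $e$,
\[
|Dv_k(z)\cdot e|\le|v_k(z)|+|v_k(z+e)|+16R_{\psi_k}(z,z+e)^\sigma.
\]
Thus $v_k$ and $Dv_k$ are locally uniformly bounded as well. Along a
subsequence, $\psi_k\to\psi$ and $v_k\to v$ locally uniformly in $\R^n$,
$z_k\to z_*$, and $g_k\circ T_k$ tends locally uniformly to a positive
constant. We have
\[
|v|\le16\psi^\sigma,\qquad v(z_*)=1.
\]

\emph{Step 2: the limit equation.}
Monge--Amp\`ere measures converge weakly when convex functions converge
locally uniformly \cite[Lemma 1.2.3]{G}. So Theorem \ref{JCP} applies to
$\psi$. As $\psi\ge0=\psi(0)$, it is a positive definite quadratic form. Let
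$\Psi$ be the constant cofactor matrix of $D^2\psi$. The same weak continuity
and the identity
\[
\Psi_ke\cdot e=\det D^2\big(\psi_k+\tfrac12(e\cdot z)^2\big)-\det D^2\psi_k,
\qquad e\in\R^n,
\]
show that $\Psi_k\to\Psi$ weakly as measures. Since $\Psi_k\ge0$, these
matrices are also bounded in $L^1_{loc}$. For $\zeta\in C_c^\infty(\R^n)$,
apply \eqref{div} to $\psi_k$ and $V=\zeta Dv_k-v_kD\zeta$. This gives
\[
\int v\,\Psi^{ij}\zeta_{ij}\,dz
=\lim_{k\to\infty}\int v_k\Psi_k^{ij}\zeta_{ij}\,dz
=\lim_{k\to\infty}\int F_k\zeta\,dz=0.
\]
By Weyl's lemma, $v$ is harmonic after a linear change of variables. It
satisfies $|v(z)|\le C|z|^{2\sigma}$ for all $z$. As $2\sigma<2$, Liouville's
theorem shows that $v$ is affine. As $2\sigma>1$, the same bound near $0$
forces $v\equiv0$. This contradicts $v(z_*)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{interior}]
Take $N$ from Lemma \ref{blow}, and choose $r_0<1$ so that $g$ oscillates by
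at most $1/N$ on balls of radius at most $r_0$. Fix $\e$ in \eqref{two} so
small that
\[
a:=\sigma(2+\e)-1,\quad b:=\sigma(2-\e)-1\qquad\text{satisfy}\qquad
0<b<a\le\min\{1,mb\}.
\]
Write $B_\tau=B_\tau(x_0)$, $Q(\tau)=[u]_{B_\tau}$, $\omega=\osc_{B_r}u$ and
$F=\|f\|_{L^s(B_r)}$. Let $\tau,\delta>0$ with $\tau+\delta\le r$. For
$x\in B_\tau$, $|e|=1$ and $0<t\le\delta$, we have
$t|Du(x)\cdot e|\le\omega+|R_u(x,x+te)|$. By \eqref{two},
\begin{equation}\label{grad}
\sup_{B_\tau}|Du|\le\frac\omega t+Ct^bQ(\tau+\delta)
\qquad\text{for }0<t\le\delta.
\end{equation}
We claim that
\begin{equation}\label{absorb}
Q(\tau)\le\tfrac1{16}Q(\tau+\delta)+C\big(\delta^{-a-m}\omega+F\big).
\end{equation}
Let $x\ne y$ lie in $B_\tau$ and put $h=R_\phi(x,y)$. If
$S_\phi(x,Nh)\subset B_{\tau+\delta}$, then Lemma \ref{blow} bounds
$h^{-\sigma}|R_u(x,y)|$ by the right hand side of \eqref{absorb}. Otherwise
this section contains a point at distance at least $\delta$ from $x$. Then
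\eqref{two} gives $h\ge c\max\{\delta,|x-y|\}^{2+\e}$, so
$h^\sigma\ge c\delta^a|x-y|$. Since $|R_u(x,y)|\le2|x-y|\sup_{B_\tau}|Du|$, we
obtain from \eqref{grad}
\[
h^{-\sigma}|R_u(x,y)|\le C\delta^{-a}\Big(\frac\omega t+t^bQ(\tau+\delta)\Big).
\]
Take $t=c\delta^m$ with $c$ small. As $mb\ge a$ and $\delta<1$, the
coefficient of $Q(\tau+\delta)$ is at most $\frac1{16}$. This proves
\eqref{absorb}.

Now iterate \eqref{absorb} with $\tau=(1-2^{-j})r$ and $\delta=2^{-j-1}r$,
$j\ge1$. Because $Q(r)<\infty$ and $2^{a+m}\le8$,
\[
Q(r/2)\le C\sum_{j\ge1}16^{-j}\big(8^jr^{-a-m}\omega+F\big)
\le C\big(r^{-a-m}\omega+F\big).
\]
Insert this in \eqref{grad} with $\tau=\delta=r/4$ and $t=(r/4)^m$. Since
$t^b\le r^a\le1$, the result is $|Du(x_0)|\le C(r^{-m}\omega+F)$.
\end{proof}

\section{H\"older estimates at the boundary}\label{sec:4}

Since $\det\Phi=g^{n-1}\ge\lambda^{n-1}$, the ABP estimate
\cite[Theorem 9.1]{GT} takes the following form. If $G\subset\Omega$ is open,
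$v\in C(\overline G)\cap W^{2,n}_{loc}(G)$ and $L_\phi v\ge f$ in $G$, then
\begin{equation}\label{ABP}
\sup_Gv\le\sup_{\p G}v^++C(n,\lambda)\,(\diam G)\,\|f\|_{L^n(G)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{boundary}]
Choose coordinates $x=(x',x_n)$ with $x_0=0$ and $\Omega\subset\{x_n>0\}$, and
write $B_r=B_r(0)$. We may assume $|\varphi(x)|\le|x|$ and
$\|f\|_{L^n(U)}\le1$. By \eqref{ABP}, $|u|\le C$. It suffices to show that
\[
\omega(t):=\max_{\oO\cap\overline{B_t}}|u|\le Ct^\beta\qquad\text{for }0<t\le1.
\]
Let $\e:=(1-\beta)^2/n$. By \eqref{two}, there is a constant
$c_0\in(0,\rho]$ such that $R_\phi(0,x)\ge2c_0|x|^{2+\e}$ in $\oO$. For
$0<r\le1$ define
\[
w(x):=R_\phi(0,x)-\delta|x'|^2+Mx_n(r-x_n),\qquad
\delta:=c_0r^\e,\quad M:=\Lambda\delta^{1-n}.
\]
The matrix $P=\operatorname{diag}(\delta,\dots,\delta,M)$ has determinant
$\Lambda$. By the arithmetic--geometric mean inequality,
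\[
L_\phi w=ng-2\trace(\Phi P)\le ng-2n(g^{n-1}\Lambda)^{1/n}<0.
\]
We have $w\ge0$ on $\p\Omega\cap\overline{B_r}$ by \eqref{sep}, and
$w\ge\delta r^2$ on $\Omega\cap\p B_r$ by the choice of $c_0$. The minimum
principle and \eqref{two} then give
\[
0\le w(x)\le C|x|^{2-\e}+Mr|x|\le Cr^{1-(n-1)\e}|x|
\qquad\text{in }\oO\cap\overline{B_r}.
\]
The functions $v_\pm:=\pm u-\omega(r)w/(\delta r^2)$ satisfy
$L_\phi v_\pm\ge\pm f$ in $U\cap B_r$. They are at most $0$ on $U\cap\p B_r$,
and at most $r$ on $(\oO\setminus U)\cap\overline{B_r}$. Applying \eqref{ABP}
in $U\cap B_r$, we get $v_\pm\le Cr$ on all of $\oO\cap\overline{B_r}$.
Therefore
\[
\omega(t)\le C_1\,t\,r^{-1-n\e}\,\omega(r)+C_1r\qquad\text{for }0<t\le r\le1.
\]
Take $r=t^\beta$ and put $\Theta(t):=t^{-\beta}\omega(t)$. By the choice of
$\e$,
\[
\Theta(t)\le C_1t^{(1-\beta)^3}\Theta(t^\beta)+C_1.
\]
So there is a constant $t_0\in(0,1)$ with
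$\Theta(t)\le\frac12\Theta(t^\beta)+C_1$ for $t\le t_0$. From any $t\in(0,1]$,
finitely many applications of $t\mapsto t^\beta$ lead into $[t_0,1]$, where
$\Theta\le C$. Hence $\Theta\le C+2C_1$ on $(0,1]$.
\end{proof}

\section{Proof of the global $W^{1,p}$ estimates}\label{sec:5}

Assume \bH, and extend $\varphi$ to $\oO$ without increasing its $C^{0,1}$
norm. We first combine the interior and boundary estimates.

\begin{lemma}\label{upper}
Let $n<s<\infty$ and $f\in L^s(\Omega)$. The problem $L_\phi u=f$ in $\Omega$,
$u=\varphi$ on $\p\Omega$, has a solution
$u\in C(\oO)\cap W^{2,s}_{loc}(\Omega)$ such that, for each $1\le p<\infty$,
\[
\|Du\|_{L^p(\Omega)}\le
C\big(\|\varphi\|_{C^{0,1}(\oO)}+\|f\|_{L^s(\Omega)}\big).
\]
\end{lemma}

\begin{proof}
We may assume that the sum in parentheses is at most $1$. Exhaust $\Omega$ by
smooth domains $U_j\Subset\Omega$. On $\overline{U_j}$ the matrix $\Phi$ is
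continuous and positive definite. By \cite[Corollary 9.18]{GT}, there is
$u_j\in C(\overline{U_j})\cap W^{2,s}_{loc}(U_j)$ with $L_\phi u_j=f$ in $U_j$
and $u_j=\varphi$ on $\p U_j$. Extend $u_j$ by $\varphi$ to $\oO$. For each
$\beta\in(0,1)$, Proposition \ref{boundary} gives
\begin{equation}\label{hold}
|u_j(x)-\varphi(x_0)|\le C|x-x_0|^\beta\qquad
\text{for }x\in\Omega,\ x_0\in\p\Omega.
\end{equation}
By the local $W^{2,s}$ estimates \cite[Theorem 9.11]{GT}, a subsequence
converges locally uniformly, and weakly in $W^{2,s}_{loc}(\Omega)$, to a
solution $u$ of $L_\phi u=f$. The limit satisfies \eqref{hold}, so it attains
the boundary values continuously.

Let $x\in\Omega$ and $d(x):=\dist(x,\p\Omega)$. Put $r=c\,d(x)$, with $c$ so
small that $r\le\min\{r_0,d(x)/2\}$. By \eqref{hold},
$\osc_{B_r(x)}u\le Cd(x)^\beta$. With $\beta=1-\frac1{4p}$ and
$m=1+\frac1{4p}$, Proposition \ref{interior} yields
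\[
|Du(x)|\le C\big(d(x)^{\beta-m}+1\big)\le Cd(x)^{-\frac1{2p}}.
\]
As $\Omega\subset B_{1/\rho}(0)$ is convex, $|\{x\in\Omega:d(x)<t\}|\le Ct$.
Thus $\int_\Omega|Du|^p\le C\int_\Omega d^{-1/2}\le C$.
\end{proof}

It remains to interpolate, which we do by Marcinkiewicz's splitting of $f$.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\|\varphi\|_{C^{0,1}(\oO)}+\|f\|_{L^q(\Omega)}\le1$. Choose
$1<p_0<\frac n{n-1}$ and $0<\theta<\frac n{n-q}$ such that
\[
\bar p:=p_0\big(1+\theta(q-1)\big)>p.
\]
This is possible because $\bar p\to\frac{nq}{n-q}$ as $p_0$ and $\theta$ tend
to their upper limits. Next choose $s>n$ so close to $n$ that
$\nu:=1-\theta(1-q/s)>0$, and put $p_1:=\bar p/\nu$.

For $t\ge1$ let $f_t:=f\,\mathbf 1_{\{|f|\le t^\theta\}}$. Then
\[
\|f_t\|_{L^s(\Omega)}\le t^{\theta(1-q/s)}=t^{1-\nu},\qquad
\|f-f_t\|_{L^1(\Omega)}\le t^{-\theta(q-1)}.
\]
Let $u_t$ be the solution given by Lemma \ref{upper} for the data $f_t$ and
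$\varphi$. That lemma, and Proposition \ref{L1} applied to $u-u_t$, give
\[
\|Du_t\|_{L^{p_1}(\Omega)}\le Ct^{1-\nu},\qquad
\|D(u-u_t)\|_{L^{p_0}(\Omega)}\le Ct^{-\theta(q-1)}.
\]
By Chebyshev's inequality,
\[
|\{|Du|>2t\}|\le|\{|Du_t|>t\}|+|\{|D(u-u_t)|>t\}|\le Ct^{-\bar p}
\qquad\text{for all }t\ge1.
\]
Since $\bar p>p$ and $|\Omega|\le C$, it follows that
$\|Du\|_{L^p(\Omega)}\le C$. Finally $u-\varphi\in W_0^{1,p}(\Omega)$, so the
Poincar\'e inequality gives $\|u\|_{L^p(\Omega)}\le C$.
\end{proof}

\end{document}
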